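\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Spectral Moore Bound for Bipartite Semiregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b(k,\ell,\theta)$ denote the largest possible size of the side of valency $k$ in a $(k,\ell)$-semiregular bipartite graph whose second eigenvalue is at most $\theta$. Lato bounded $b(k,\ell,\theta)$ for $0<\theta<\sqrt{k-1}+\sqrt{\ell-1}$ using orthogonal polynomials and linear programming. We prove her two bounds by evaluating a Laplacian quadratic form at a single vector, and read off the extremal graphs from the same calculation. For one bound they are distance-biregular. For the other, an example shows that they need not be, and we give the correct condition.
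\end{abstract}

\section{Introduction}

Throughout, $\lambda_2(G)$ is the second entry in the list of adjacency eigenvalues of a graph $G$, written from largest to smallest with multiplicities.

By the Alon--Boppana theorem~\cite{alon}, a $k$-regular graph with $\lambda_2(G)\le\theta<2\sqrt{k-1}$ has bounded order. Feng and Li~\cite{fengLi} proved the analogue for $(k,\ell)$-semiregular bipartite graphs, where the threshold is $\sqrt{k-1}+\sqrt{\ell-1}$. The spectral Moore problem asks for the largest order that can occur below the threshold.

Cioab\u{a}, Koolen, Nozaki, and Vermette~\cite{cknv} derived a general bound for regular graphs from the linear programming method of Nozaki~\cite{nozaki}. Cioab\u{a}, Koolen, and Nozaki~\cite{ckn} adapted the argument to bipartite regular graphs, and Cioab\u{a}, Koolen, Mimura, Nozaki, and Okuda~\cite{hyper} adapted it to hypergraphs. Recent work on the regular problem can be found in~\cite{cgnx} and~\cite{gupta}.

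Lato~\cite{lato} carried the method over to semiregular bipartite graphs. Fix integers $k,\ell\ge2$, and put $q=(k-1)(\ell-1)$. Write $k_j=k$ for even $j$ and $k_j=\ell$ for odd $j$. For an integer $n\ge4$ and a real number $c>0$, define $B(k,\ell,n,c)$ to be the tridiagonal matrix with rows indexed by $0,\dots,n-1$, with zero diagonal and subdiagonal $(1,\dots,1,c,k_{n-1})$, in which row $j$ sums to $k_j$:
\[
B(k,\ell,n,c)=\begin{pmatrix}
0&k\\
1&0&\ell-1\\
&1&0&k-1\\
&&\ddots&\ddots&\ddots\\
&&&c&0&k_{n-2}-c\\
&&&&k_{n-1}&0
\end{pmatrix}.
\]
Suppose that its second-largest eigenvalue is $\theta>0$. (For $c>k_{n-2}$ there may be nonreal eigenvalues, and only the real ones are ranked.) Lato's theorem says that a $(k,\ell)$-semiregular bipartite graph with $\lambda_2(G)\le\theta$ has at most
\[
\ell\sum_{i=0}^{t-2}q^i+\frac{\ell q^{t-1}}{c}
\qquad\text{or}\qquad
1+k(\ell-1)\sum_{i=1}^{t-2}q^{i-1}+\frac{k(\ell-1)q^{t-2}}{c}
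\]
vertices on the side of valency $k$, according as $n=2t+1$ or $n=2t$.

All the proofs of these bounds and their regular analogues that we know of go through linear programming. They need several families of orthogonal polynomials, the nonnegativity of their linearization coefficients, and a positivity theorem of Cohn and Kumar~\cite{cohnKumar}. The case of equality then needs a separate theorem deducing distance-regularity from large girth.

In this paper, we give a proof that uses only the Perron--Frobenius theorem and the Rayleigh inequality. We take the second eigenvector of a small tridiagonal matrix, subtract its least entry, and copy the result onto the distance layers around one vertex. The bound is the Rayleigh inequality for this vector. Both parities of $n$ and all $c>0$ are handled together.

Vectors that depend only on distance are a standard tool for Alon--Boppana theorems, as in Nilli~\cite{nilli} and Friedman~\cite{friedman}, and the idea of copying an eigenfunction from a model space goes back at least to Cheng~\cite{cheng}. The closest argument we know is that of Friedman and Tillich~\cite{ft}, who take a nonnegative vector supported on one ball and remove its constant component; Gupta~\cite{gupta} uses a similar estimate. What we add is a choice of vector for which this method gives the exact bound.

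The proof also identifies the extremal graphs. Lemma 7.3 of~\cite{lato} (we refer to the arXiv version) asserts that a bound is attained precisely when there is a distance-biregular graph with quotient matrix $B(k,\ell,n,c)$. We confirm this for odd $n$. For even $n$, the condition is sufficient but not necessary, and we replace it by one that is both.

\section{Preliminaries}

Let $W$ be a symmetric nonnegative matrix indexed by a finite set $X$. Its \textit{Laplacian} is the symmetric matrix $L$ given by
\[
(Lf)(p)=\sum_{p'\in X}W_{p,p'}\bigl(f(p)-f(p')\bigr).
\]
Note that $L\one=0$. We say that $L$ has \textit{gap at least} $\mu$ if $f^TLf\ge\mu f^Tf$ for all $f$ orthogonal to $\one$. In that case $L-\mu(I-\one\one^T/|X|)$ is positive semidefinite. So, for every vector $f$ with sum $\sigma=\one^Tf$,
\begin{equation}\label{rayleigh}
f^TLf\ \ge\ \mu\left(f^Tf-\frac{\sigma^2}{|X|}\right),
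\end{equation}
and equality implies that $Lf=\mu\bigl(f-\frac{\sigma}{|X|}\one\bigr)$.

From now on, $G=(X,Y)$ is a bipartite graph with valency $k$ on $X$ and valency $\ell$ on $Y$, and $N$ is its $X\times Y$ biadjacency matrix. The matrix $W=NN^T$ counts walks of length two. Its rows sum to $k\ell$, so its Laplacian is $L=k\ell I-NN^T$. The positive eigenvalues of $G$ are the square roots of those of $NN^T$. Hence, for $\theta>0$, if $\lambda_2(G)\le\theta$ then $L$ has gap at least $k\ell-\theta^2$. If this number is positive, then $G$ is connected.

Suppose that $G$ is connected, and fix a vertex $r$. Each neighbour of a vertex $v$ is either one step closer to $r$ than $v$ is, or one step farther. We call it an \textit{inward} or an \textit{outward} neighbour of $v$ accordingly. The distance partition from $r$ is \textit{equitable} if the numbers of inward and outward neighbours of $v$ depend only on the distance from $r$ to $v$. These numbers are the subdiagonal and superdiagonal of its \textit{quotient matrix}. Following Godsil and Shawe-Taylor~\cite{gst}, we call $G$ \textit{distance-biregular} if the distance partition from every vertex is equitable, with a quotient matrix that depends only on the side containing that vertex.

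We will use the following result, which is part of Theorem 8.8.1 in Godsil and Royle~\cite{gr}.

\begin{thm}[Perron--Frobenius]\label{pf}
The spectral radius of an irreducible nonnegative matrix is an eigenvalue, and it has a positive eigenvector.
\end{thm}

\section{Birth-death matrices}

Let $s\ge1$, let $\beta_0,\dots,\beta_{s-1}$ and $\gamma_1,\dots,\gamma_s$ be positive, and put $\gamma_0=\beta_s=0$. The \textit{birth-death matrix} $T$ with these parameters is defined by
\[
(Tx)_i=\gamma_i(x_i-x_{i-1})+\beta_i(x_i-x_{i+1})\qquad(0\le i\le s).
\]
Here and below, terms with an index out of range are omitted. Set
\[
m_0=1,\qquad m_i=\frac{\beta_0\cdots\beta_{i-1}}{\gamma_1\cdots\gamma_i}\qquad(1\le i\le s).
\]
The matrix $(m_iT_{ij})$ is symmetric and $T\one=0$. Therefore $T$ has real eigenvalues, and $m^TT=0$.

We need the classical fact that the second eigenvector of $T$ is monotone; see, for instance, Chen and Saloff-Coste~\cite{csc}. The proof below uses the reduction to a smaller tridiagonal matrix that is familiar from Section 4.1 of Brouwer, Cohen, and Neumaier~\cite{bcn}.

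\begin{lem}\label{monotone}
The least eigenvalue of $T$ is $0$, and the second-smallest eigenvalue $\mu$ is positive. There is a vector $x$ with $x_0>x_1>\dots>x_s=0$ such that
\[
Tx=\mu(x-\one)\qquad\text{and}\qquad m^Tx=m^T\one.
\]
\end{lem}

\begin{proof}
Let $(Dx)_i=x_{i-1}-x_i$ for $1\le i\le s$. Subtracting consecutive rows of $T$ gives $DT=KD$, where
\begin{equation}\label{K}
(Kw)_i=-\gamma_{i-1}w_{i-1}+(\beta_{i-1}+\gamma_i)w_i-\beta_iw_{i+1}\qquad(1\le i\le s).
\end{equation}
Since $D$ is onto and its kernel is spanned by $\one$, the spectrum of $T$ is that of $K$ together with $0$. Let $\mu$ be the least eigenvalue of $K$. By Theorem~\ref{pf}, applied to $aI-K$ for large $a$, it has a positive eigenvector $w$.

Choose $x$ with $Dx=w$ and $x_s=0$, so that $x$ is strictly decreasing. Since $D(Tx-\mu x)=0$, the vector $Tx-\mu x$ is constant, and its last entry is $-\gamma_sw_s$. Multiplying it by $m^T$ gives $\mu\,m^Tx=\gamma_sw_s\,m^T\one$. Thus $\mu>0$, and scaling $w$ so that $\gamma_sw_s=\mu$ gives both equations.
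\end{proof}

\section{A bound for layered graphs}

Let $W$ be a symmetric nonnegative matrix indexed by $X$, with Laplacian $L$. A \textit{layering} is a partition of $X$ into sets $X_0,\dots,X_s$, with $X_0$ nonempty, such that $W_{p,p'}=0$ whenever $p\in X_i$, $p'\in X_j$, and $|i-j|\ge2$. For $p\in X_i$, write
\[
\gamma(p)=\sum_{p'\in X_{i-1}}W_{p,p'},\qquad \beta(p)=\sum_{p'\in X_{i+1}}W_{p,p'}.
\]
The next theorem is the heart of the proof. Its hypothesis on $\gamma(p)$ and $\beta(p)$ does not involve the last layer, which is why $\gamma_s$ can be any positive number.

\begin{thm}\label{layers}
Let $T$ be a birth-death matrix with second-smallest eigenvalue $\mu$. Suppose that $L$ has gap at least $\mu$, and that there is a layering in which
\[
\gamma(p)\ge\gamma_i\quad\text{and}\quad\beta(p)\le\beta_i\qquad\text{for all }p\in X_i\text{ with }i<s.
\]
Then
\[
|X|\le|X_0|\,(m_0+m_1+\dots+m_s).
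\]
If equality holds, then $\gamma(p)=\gamma_i$ and $\beta(p)=\beta_i$ for all $p\in X_i$ with $i\le s$.
\end{thm}

\begin{proof}
Take $x$ from Lemma~\ref{monotone}. Let $f$ be equal to $x_i$ on $X_i$, and let $\sigma=\one^Tf>0$. Since $x$ is decreasing, for $p\in X_i$ with $i<s$ we have
\[
(Lf)(p)=\gamma(p)(x_i-x_{i-1})+\beta(p)(x_i-x_{i+1})\le(Tx)_i=\mu\bigl(f(p)-1\bigr).
\]
Multiply by $f(p)\ge0$ and sum over $p$. As $f$ vanishes on $X_s$, this and~\eqref{rayleigh} give
\begin{equation}\label{sandwich}
\mu\left(f^Tf-\frac{\sigma^2}{|X|}\right)\le f^TLf\le\mu\left(f^Tf-\sigma\right).
\end{equation}
Hence $|X|\le\sigma$. Summing the entries of $W$ between $X_{i-1}$ and $X_i$ gives $\gamma_i|X_i|\le\beta_{i-1}|X_{i-1}|$ for $0<i<s$. So $|X_i|\le m_i|X_0|$ for $i<s$, and since $x_s=0$,
\[
|X|\le\sigma=\sum_i|X_i|\,x_i\le|X_0|\,m^Tx=|X_0|\,m^T\one.
\]

If equality holds, then $\sigma=|X|$, so the two ends of~\eqref{sandwich} agree. By the equality case of~\eqref{rayleigh}, we have $Lf=\mu(f-\one)$ on all of $X$. That is, for every $i\le s$ and $p\in X_i$,
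\[
\bigl(\gamma(p)-\gamma_i\bigr)(x_i-x_{i-1})+\bigl(\beta(p)-\beta_i\bigr)(x_i-x_{i+1})=0.
\]
For $i<s$ neither term is positive, and for $i=s$ there is only one term. Thus each term is zero, and the claim follows because $x$ is strictly decreasing.
\end{proof}

\section{The semiregular bound and its extremal graphs}

Write $n=2t+\eps$ with $\eps\in\{0,1\}$, and put $s=t-1$. In this section, $T$ is the birth-death matrix with
\begin{equation}\label{parameters}
\beta_0=\begin{cases}k(\ell-1)&\text{if }\eps=0,\\ q&\text{if }\eps=1,\end{cases}
\qquad \beta_i=q,\quad\gamma_i=1\quad(0<i<s),\qquad\gamma_s=c,
\end{equation}
and $\mu$ is its second-smallest eigenvalue.

\begin{lem}\label{square}
If $\theta>0$ is the second-largest eigenvalue of $B=B(k,\ell,n,c)$, then $\mu=k\ell-\theta^2$.
\end{lem}

\begin{proof}
Let $R$ be the principal submatrix of $B^2$ on the $t$ indices $\eps,\eps+2,\dots,n-2$. Since $B$ only joins indices of opposite parity, $\det(zI-B)=z^\eps\det(z^2I-R)$. The matrix $R$ is tridiagonal with row sums $k\ell$. Its superdiagonal entries are $B_{j,j+1}B_{j+1,j+2}=\beta_i$ and its subdiagonal entries are $B_{j,j-1}B_{j-1,j-2}=\gamma_i$, where $j=2i+\eps$. Hence $R=k\ell I-T$. The positive eigenvalues of $B$ are therefore the numbers $\sqrt{k\ell-\nu}$, where $\nu<k\ell$ is an eigenvalue of $T$.
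\end{proof}

We can now prove Theorems 7.1 and 7.2 of~\cite{lato}.

\begin{thm}[Lato~\cite{lato}]\label{odd}
Let $\theta>0$ be the second-largest eigenvalue of $B(k,\ell,2t+1,c)$. Then
\[
b(k,\ell,\theta)\le\ell\sum_{i=0}^{t-2}(\ell-1)^i(k-1)^i+\frac{\ell(\ell-1)^{t-1}(k-1)^{t-1}}{c}.
\]
\end{thm}

\begin{thm}[Lato~\cite{lato}]\label{even}
Let $\theta>0$ be the second-largest eigenvalue of $B(k,\ell,2t,c)$. Then
\[
b(k,\ell,\theta)\le1+k\sum_{i=1}^{t-2}(\ell-1)^i(k-1)^{i-1}+\frac{k(\ell-1)^{t-1}(k-1)^{t-2}}{c}.
\]
\end{thm}

\begin{proof}[Proof of both theorems]
Suppose that $\lambda_2(G)\le\theta$. By Lemma~\ref{square}, the Laplacian of $W=NN^T$ has gap at least $\mu>0$, and $G$ is connected. Choose any vertex $r$, in $X$ if $\eps=0$ and in $Y$ if $\eps=1$. For $i<s$, let $X_i$ be the set of vertices at distance $2i+\eps$ from $r$, and let $X_s$ be the rest of $X$. This is a layering with $|X_0|=\ell^\eps$.

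For $p\in X_i$ with $i<s$, the number $\gamma(p)$ counts the walks from $p$ that take two inward steps, and $\beta(p)$ counts those that take two outward steps. Every vertex other than $r$ has an inward neighbour. Therefore $\gamma(p)\ge1$ if $i>0$, and $\beta(p)\le(k-1)(\ell-1)$ if $p\ne r$, while $\beta(p)=k(\ell-1)$ if $p=r$. Theorem~\ref{layers} gives
\[
|X|\le\ell^\eps(m_0+\dots+m_s)=\ell^\eps\left(1+\beta_0\sum_{i=1}^{t-2}q^{i-1}+\frac{\beta_0q^{t-2}}{c}\right),
\]
which is the stated bound in each case.
\end{proof}

We turn to the extremal graphs. If $c=k_{n-2}$, then the last column of $B(k,\ell,n,c)$ is zero. In this case, as in~\cite{ckn}, we delete the last row and column when we regard it as a quotient matrix.

\begin{thm}\label{equality}
Let $\theta>0$ be the second-largest eigenvalue of $B=B(k,\ell,n,c)$, and let $M$ be the corresponding bound. For a connected $(k,\ell)$-semiregular bipartite graph $G=(X,Y)$, the following are equivalent:
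\begin{enumerate}
\item[(a)] $\lambda_2(G)\le\theta$ and $|X|=M$;
\item[(b)] the distance partition from each vertex of $X$ is equitable, with quotient matrix $B$.
\end{enumerate}
If $n$ is odd or $k=\ell$, then such a graph is distance-biregular.
\end{thm}

\begin{proof}
Assume (a). Then equality holds in Theorem~\ref{layers} for each choice of $r$ in the preceding proof. For $p\in X_i$ with $i<s$, the equation $\beta(p)=\beta_i$ says that $p$ (unless $p=r$) and all its outward neighbours have exactly one inward neighbour. This covers all vertices at distances $1,\dots,n-3$ from $r$. Each $p\in X_s$ has $\gamma(p)=c>0$, so it is at distance $n-2$ and has exactly $c$ inward neighbours. In particular, a vertex at distance $n-1$ has no outward neighbours. Thus the distance partition from $r$ is equitable. Its quotient matrix is $B(k,\ell,n,c)$ if $n$ is even, and $B(\ell,k,n,c)$ if $n$ is odd.

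For even $n$ we have $r\in X$, so this proves (b). If $n$ is odd, then $T$ and $M/\ell$ are symmetric in $k$ and $\ell$, and $|Y|=kM/\ell$. So if $n$ is odd or $k=\ell$, then (a) also holds with the two sides exchanged, and the argument applies to vertices $r$ on both sides. This proves (b) for odd $n$, as well as the last assertion.

Now assume (b). Counting edges between consecutive cells gives $|X|=m^T\one$ for even $n$, and $|Y|=k\,m^T\one$ for odd $n$. Either way, $|X|=M$. If $\lambda_2(G)>0$, then an eigenvector for it is nonzero at some $r\in X$. Averaging this eigenvector over the cells of the distance partition from $r$ gives an eigenvector of the quotient matrix, so $\lambda_2(G)$ is an eigenvalue of $B$. Since $G$ is connected, $\lambda_2(G)<\sqrt{k\ell}$, and hence $\lambda_2(G)\le\theta$.
\end{proof}

Finally, we check that the bounds apply to every $\theta$ in the range of interest. As in~\cite{ckn}, we let $c$ vary continuously.

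\begin{prop}\label{range}
Every $\theta$ with $0<\theta<\sqrt{k-1}+\sqrt{\ell-1}$ is the second-largest eigenvalue of some $B(k,\ell,n,c)$ with $1\le c\le k_{n-2}$.
\end{prop}

\begin{proof}
For such $c$ the matrix is nonnegative and tridiagonal, so its eigenvalues are real, and the second-largest, $\theta_n(c)$, is continuous in $c$. At $c=k_{n-2}$ the last column vanishes. It follows that $\theta_4(k)=0$, and that $\theta_n(k_{n-2})=\theta_{n-1}(1)$ for $n\ge5$. By the intermediate value theorem, every number between $0$ and any $\theta_n(1)$ occurs.

For $n=2t+1$ and $c=1$, the matrix $K$ in~\eqref{K} has order $t-1$ and constant diagonals $-1$, $q+1$, $-q$. Its least eigenvalue is $q+1-2\sqrt q\cos(\pi/t)$. Therefore
\[
\theta_{2t+1}(1)^2=k+\ell-2+2\sqrt q\cos(\pi/t),
\]
which tends to $\bigl(\sqrt{k-1}+\sqrt{\ell-1}\bigr)^2$ as $t\to\infty$.
\end{proof}

\section{Comparison to earlier results}

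Our first example shows that the last assertion of Theorem~\ref{equality} cannot be extended to all even $n$. In particular, the ``only if'' direction of~\cite[Lemma 7.3]{lato} fails for even $n$.

\begin{ex}
For $B=B(5,3,4,2)$ we have $\mu=12$, $\theta=\sqrt3$, and $M=6$. The graphs satisfying Theorem~\ref{equality}(b) are the incidence graphs of $2$-$(6,3,2)$ designs, where repeated blocks are allowed. One such design has blocks
\[
123,\ 124,\ 135,\ 146,\ 156,\ 236,\ 245,\ 256,\ 345,\ 346,
\]
so $b(5,3,\sqrt3)=6$ and the bound is attained.

Suppose that a distance-biregular graph had quotient matrix $B$. It would come from such a design, and the $h$ other blocks meeting a given block would all meet it in the same number $a$ of points. Each point of the given block is on four other blocks, and each pair of its points is on one other block. So $ha=12$ and $h\binom a2=3$, which gives $a=3/2$, a contradiction.
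\end{ex}

The earlier spectral Moore bounds are also cases of Theorem~\ref{layers}. Setting $k=\ell$ in Theorems~\ref{odd} and~\ref{even} gives the bipartite bound of~\cite{ckn}. For even $n$, the matrix $k(\ell-1)I-T$ is the one used in~\cite{hyper} for $k$-regular $\ell$-uniform hypergraphs, so that bound follows as well. The bound of~\cite{cknv} does not even need regularity.

\begin{ex}
Let $H$ be a graph of maximum valency at most $k$, and let $W$ be its adjacency matrix. Take $\beta_0=k$, $\gamma_s=c$, and $\beta_i=k-1$, $\gamma_i=1$ for $0<i<s$. Suppose that the Laplacian of $H$ has gap at least the second-smallest eigenvalue $\mu$ of this birth-death matrix. Layering $H$ by distance from a vertex, we get
\[
|V(H)|\le1+\sum_{i=0}^{s-2}k(k-1)^i+\frac{k(k-1)^{s-1}}{c}.
\]
If $H$ is $k$-regular, the hypothesis reads $\lambda_2(H)\le k-\mu$, and this is the inequality in Theorem 2.3 of~\cite{cknv}.
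\end{ex}

Thus one inequality,~\eqref{sandwich}, replaces the four linear programming bounds used in~\cite{cknv},~\cite{ckn},~\cite{hyper}, and~\cite{lato}. The positive vector $w$ in Lemma~\ref{monotone} does the work of the Cohn--Kumar theorem, and the existence of an inward neighbour does the work of the nonbacktracking walks and linearization coefficients. Since equality in~\eqref{sandwich} gives an equation at every vertex, no theorem on girth is needed.

\end{document}
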